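\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kmu}{\mathsf{K}\mu}
\newcommand{\Lv}{\mathsf{L}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\Di}{\Diamond}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rt}{\mathsf{root}}

\title{The Price of Induction:\\ Completeness of the Modal $\mu$-Calculus\\ with Optimal Alternation Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much fixed point alternation is needed by proofs in Kozen's axiomatisation of the modal $\mu$-calculus. Every valid formula of length $n$ and alternation depth $k\ge1$ has a proof whose formulas have alternation depth $O(nk)$, and this bound is optimal throughout the range $2\le k\le n$. Depth two suffices for the valid $\Sigma_2$-formulas, whereas proving the valid $\Pi_2$-formulas takes the full expressive power of the logic.
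\end{abstract}

\section{Introduction}

A completeness theorem promises a proof of each valid formula but says nothing about the concepts which that proof must use. For logics of induction this is a serious omission. An inductive argument often needs a hypothesis more elaborate than the statement to be proved, and anyone searching for the argument would like to know how much more elaborate it can be.

For the modal $\mu$-calculus the usual measure of logical complexity is the depth to which least and greatest fixed points alternate. Illfounded proofs need no more alternation than their conclusion, since the cut-free calculus of Niwi\'nski and Walukiewicz is complete~\cite{NW}. The position of Kozen's finitary axiomatisation~\cite{Koz} is less clear. Its completeness was established by Walukiewicz~\cite{Wal}, and the argument has been reworked through automata by Enqvist, Seifan and Venema~\cite{ESV}, through constructive and cyclic proofs by Afshari, Leigh and Men\'endez Turata~\cite{ALM}, and through tableau consequence by Tamura~\cite{Tam}. All of these proofs cut against disjunctive normal forms~\cite{JW}, which can alternate far more than the formulas they come from~\cite{Leh}. This leaves open whether the additional alternation belongs to the method or to the calculus.

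This article settles the matter by sharpening the completeness theorem of~\cite{ALM} for the sequent calculus $\kmu$, the presentation of Kozen's system used there. We show that a valid formula of length $n$ and alternation depth $k$ has a $\kmu$-proof in which every formula has alternation depth at most $2n(k+3)$ (Theorem~\ref{t-upper}). For all $2\le k\le n$ the bound is optimal up to a constant factor, and the lower bound persists if only the induction inferences are counted (Theorem~\ref{t-lower} and Corollary~\ref{c-theta}). The point in the alternation hierarchy at which the cost sets in can be located exactly. Valid $\Sigma_2$-formulas have proofs of depth two. In contrast, a fragment of the language that suffices for proving all valid $\Pi_2$-formulas must contain an equivalent of \emph{every} formula (Theorem~\ref{t-all}). Consequently, for no $d\ge2$ is $\kmu$ conservative over its restriction to alternation depth $d$.

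The principal new ingredient is a link between induction and interpolation. To two incompatible formulas we associate a validity of linear length, every proof of which must draw on an interpolant for the pair. To see this, we turn the absence of an interpolant from a fragment into a modal algebra in which all fixed points of the fragment exist and yet the validity fails. It remains to find short formulas whose interpolants alternate deeply. Here we build on the observation of D'Agostino and Lenzi~\cite{DL} that bisimulation quantifiers applied to a fixed level of the hierarchy yield the whole logic, and on Arnold's diagonal proof~\cite{Arn} of Bradfield's hierarchy theorem~\cite{Bra}.

The upper bound follows the strategy of Kozen and Walukiewicz. Lemma~\ref{l-descent} is an algebraic form of their treatment of aconjunctive formulas and thin refutations, and the policy of keeping the older of two merging threads is found in~\cite{Wal,ESV,Tam}. Our contribution on this side is to arrange the argument so that the alternation depth of each auxiliary formula is under control. In particular, no guarded transformation is made and determinisation is never iterated.

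That completeness of the whole calculus does not give completeness inside a fragment was stressed by Santocanale and Venema~\cite{SV}, who axiomatise flat fixed point logics with the help of further rules. Their work builds on Santocanale's algebraic study of the alternation-free fragment~\cite{San}. Our result on $\Sigma_2$ is closest to these papers and, like~\cite{SV}, relies on the subset construction. Kloibhofer~\cite{Klo} showed that the cut-free cyclic system $\mathsf{Clo}$, which translates into $\kmu$, is incomplete. We know of no earlier lower bound on the alternation depth of $\kmu$-proofs.

\subsection*{Outline of paper}
Section~\ref{s-syntax} fixes the language and lists the results on games and automata that we assume. Section~\ref{s-proofs} characterises provability within a fragment by algebras and derives a principle of infinite descent for them. Section~\ref{s-aut} applies the principle to disjunctive automata. Section~\ref{s-sep}, which is independent of Section~\ref{s-aut}, shows that proofs yield interpolants. The two lines meet in Section~\ref{s-compl}, which contains the completeness theorem and the proof of its optimality.

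\section{Formulas, Alternation and Games}\label{s-syntax}

Formulas are built over a countable set of variables by the grammar
\[
\alpha ::= \top\mid\bot\mid x\mid\lnot x\mid\alpha\wedge\alpha\mid\alpha\vee\alpha\mid\Box\alpha\mid\Di\alpha\mid\mu x.\alpha\mid\nu x.\alpha,
\]
where $\lnot x$ may not occur free in the body of $\mu x$ or $\nu x$. They are identified up to renaming of bound variables and interpreted in Kripke models as usual. The De Morgan negation of $\alpha$ is $\alpha^\bot$. Substitution of $\beta$ for $x$ avoids capture and puts $\beta^\bot$ for $\lnot x$. We write $\varphi(\beta)$ for $\varphi[\beta/x]$ when $x$ is understood.

\subsection{Threads and alternation depth}

The \emph{nodes} of a formula are those of its syntax tree, and its \emph{length} is their number. The \emph{graph} of the formula is the syntax tree together with an edge from each bound occurrence of a variable to its binder. Constants and free literals are the \emph{leaves}. A \emph{thread} is a path in the graph. An infinite thread is a \emph{$\nu$-thread} if the outermost binder that it visits infinitely often is a $\nu$.

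\begin{definition}[Alternation depth]
A \emph{chain} is a sequence of binders $b_1,\dots,b_l$ such that $b_{i+1}$ is in the scope of $b_i$ and the subformula at $b_{i+1}$ contains a variable bound by $b_i$. Its \emph{weight} is its number of maximal blocks of equal quantifiers. The \emph{(alternation) depth} of a formula is the largest weight of a chain in it, and $0$ if there is no binder. The set of formulas of depth at most $k$ is $\Lv_k$. For $k\ge1$, the class $\Sigma_k$ (respectively $\Pi_k$) consists of the formulas in $\Lv_k$ whose chains of weight $k$ all begin with $\mu$ (respectively $\nu$).
\end{definition}

These are the classes of the Niwi\'nski hierarchy (see~\cite{AN}), and $\Lv_1$ is the alternation-free fragment. Call a bounded infinite sequence of natural numbers \emph{even} or \emph{odd} according to the parity of the largest number occurring in it infinitely often.

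\begin{lemma}\label{l-prio}
The nodes of a formula in $\Lv_k$ can be given priorities in $\{1,\dots,k+1\}$ so that an infinite thread is a $\nu$-thread iff its sequence of priorities is even.
\end{lemma}
\begin{proof}
Let $h(b)$ be the largest weight of a chain starting at the binder $b$. Give $b$ whichever of $h(b)$ and $h(b)+1$ is odd if $b$ is a $\mu$, and even if $b$ is a $\nu$. All other nodes get priority $1$.

Suppose that $b$ is the outermost binder which a thread visits infinitely often and that $b'$ is another binder visited infinitely often. The thread leaves the subformula at $b'$ infinitely often, each time for a binder above $b'$. By induction on the distance from $b$, there is therefore a chain from $b$ to $b'$. So $h(b)\ge h(b')$, with strict inequality if the quantifiers differ. In both cases the priority of $b$ is at least that of $b'$.
\end{proof}

\begin{definition}[Fragment]
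A \emph{fragment} is a set of formulas that contains the constants and literals and is closed under $\wedge$, $\vee$, $\Box$, $\Di$, negation, subformulas, substitution of its members, and replacement of an occurrence of a subformula by $\top$ or $\bot$.
\end{definition}

Each $\Lv_d$ is a fragment, because every chain in the result of one of these operations is a copy of a chain in an argument, possibly with the quantifiers dualised.

\subsection{Games and automata}

The \emph{evaluation game} of a formula on a Kripke model has as positions the pairs $(w,v)$ of a point and a node. Play follows the graph of the formula and passes to a successor of $w$ at modal nodes. Eve chooses at $\vee$ and $\Di$, and Adam at $\wedge$ and $\Box$. Eve wins at a leaf iff it is true at the current point, and she wins an infinite play iff it traces a $\nu$-thread. In all our games, a player who has to move and cannot do so loses.

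The \emph{value of a node} $v$ is defined from the root downwards: it is the value of the subformula at $v$ when each variable bound above $v$ is given the value of its binder. A \emph{Rabin condition} is a finite disjunction of conditions of the form `positions in $P$ occur infinitely often and positions in $P'$ finitely often'. Parity conditions are of this kind. We assume the following three results.

\begin{theorem}[\cite{SE}; see also \cite{AN}]\label{t-eval}
Eve wins the evaluation game from $(w,v)$ iff $w$ lies in the value of $v$.
\end{theorem}

\begin{theorem}[\cite{Kla,Zie}]\label{t-rabin}
A game on a graph in which one player has a Rabin condition is determined. That player has a single positional strategy which wins from every position of their winning region.
\end{theorem}

\begin{theorem}[\cite{Pit}]\label{t-det}
A nondeterministic B\"uchi word automaton with $N$ states has an equivalent deterministic parity automaton with at most $2N$ priorities.
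\end{theorem}

\section{Finitary Proofs and their Algebras}\label{s-proofs}

The calculus $\kmu$ of~\cite{ALM}, which we write with binary connectives, extends the classical propositional sequent calculus with cut. It has initial sequents $\alpha\Rightarrow\alpha$, \ $\alpha,\alpha^\bot\Rightarrow{}$ and ${}\Rightarrow\alpha^\bot,\alpha$, the modal rules of $\mathsf K$, rules that unfold a fixed point on either side, and the \emph{induction rules}
\[
\frac{\varphi\bigl(\bigvee(\Phi^\bot\cup\Psi)\bigr),\Phi\Rightarrow\Psi}{\mu x.\varphi,\Phi\Rightarrow\Psi}
\qquad\qquad
\frac{\Phi\Rightarrow\Psi,\varphi\bigl(\bigwedge(\Phi\cup\Psi^\bot)\bigr)}{\Phi\Rightarrow\Psi,\nu x.\varphi}\,.
\]
A \emph{proof of $\alpha$} is a finite derivation of ${}\Rightarrow\alpha$. It is an \emph{$F$-proof} if all its formulas lie in $F$. Its \emph{depth} is the least $d$ for which it is an $\Lv_d$-proof.

\subsection{Provability in a fragment}

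A \emph{modal algebra} is a Boolean algebra $A$ with an operation $\Di$ that preserves finite joins; we put $\Box=\lnot\Di\lnot$. Given a valuation $\rho$ of the variables in $A$, define $\val\alpha\rho$ by recursion, taking $\val{\mu x.\varphi}\rho$ to be the least prefixed point, and $\val{\nu x.\varphi}\rho$ the greatest postfixed point, of $a\mapsto\val\varphi\rho[x:=a]$ in $A$. These points need not exist.

For a fragment $F$, we call $A$ an \emph{$F$-algebra} if $\val\alpha\rho$ exists for all $\alpha\in F$ and all $\rho$. The usual inductions show that in an $F$-algebra values are monotone in variables that occur only positively, and that they commute with negation and substitution. The values of $\mu x.\varphi$ and $\nu x.\varphi$ are therefore fixed points.

\begin{lemma}\label{l-alg}
A formula $\alpha\in F$ has an $F$-proof iff $\val\alpha\rho=1$ for every valuation $\rho$ in every $F$-algebra.
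\end{lemma}
\begin{proof}
All rules are sound in $F$-algebras. For example, the premise of the left induction rule says that the value of $\bigvee(\Phi^\bot\cup\Psi)$ is a prefixed point.

Conversely, $F$ modulo $F$-provable equivalence is a modal algebra. We show by induction on $\alpha\in F$ that, for each substitution $\theta$ into $F$, the value of $\alpha$ under $y\mapsto[\theta y]$ exists and is the class $[\alpha[\theta]]$. For $\alpha=\mu x.\varphi$ with $x$ fresh, the induction hypothesis identifies the relevant map as $[\beta]\mapsto[\varphi[\theta](\beta)]$. The class $[\alpha[\theta]]$ is a prefixed point by unfolding, and the least one by the induction rule. The case of $\nu$ is dual and the others are immediate. Now take $\theta$ to be the identity.
\end{proof}

\subsection{Systems of equations}

Until the end of Section~\ref{s-aut}, let $d\ge1$ and let $A$ be an $\Lv_d$-algebra. A \emph{system} consists of a finite set $Q$ of states, each with a priority $\Omega(q)\ge1$ and a fixpoint-free formula $\Delta_q$. This formula may contain variables $x_{q'}$ for $q'\in Q$ positively. Its other variables are \emph{parameters} with fixed values in $A$. We regard $\Delta_q$ as a monotone map $A^Q\to A$. The \emph{dependency graph} has an edge $q\to q'$ if $x_{q'}$ occurs in $\Delta_q$. The \emph{depth} of the system is the largest number of different priorities in a strongly connected component of this graph.

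Let $Q_j$ be the set of states of priority $j$. For $V\in A^Q$ put
\[
V^{(0)}=V,\qquad V^{(j)}=V[Q_j:=a]^{(j-1)},
\]
where $a\in A^{Q_j}$ is the least prefixed point (for odd $j$) or greatest postfixed point (for even $j$) of
\begin{equation}\label{e-block}
a\longmapsto\bigl(\Delta_q(V[Q_j:=a]^{(j-1)})\bigr)_{q\in Q_j}.
\end{equation}
Thus $V^{(j)}$ retains the values of $V$ at priorities above $j$ and depends only on these. For large $j$ it does not depend on $V$ and is called the \emph{solution}. We say that $V$ is \emph{$j$-solved} if $V^{(j)}=V$. In that case $V$ is $j'$-solved for all $j'\le j$, and $V(q)=\Delta_q(V)$ whenever $\Omega(q)\le j$. The \emph{dual} system has priorities $\Omega(q)+1$ and right-hand sides $V\mapsto\lnot\Delta_q(\lnot V)$. It has the same depth and the complementary solution.

\begin{lemma}\label{l-systems}
In a system of depth at most $d$, each $V^{(j)}$ exists and is monotone in $V$. If $Q'\subseteq Q$ is closed under dependency, the solution restricts to the solution of the subsystem on $Q'$. If all priorities are $1$ or $2$, the solution is defined from the parameters by $\Pi_2$-formulas that do not depend on $A$.
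\end{lemma}
\begin{proof}
List $Q$ as $q_1,\dots,q_N$ in order of non-decreasing priority and eliminate the variables in turn:
\[
T^0_q=x_q,\qquad \xi_i=\sigma_i x_{q_i}.\,\Delta_{q_i}[T^{i-1}_q/x_q]_{q\in Q},\qquad T^i_q=T^{i-1}_q[\xi_i/x_{q_i}],
\]
where $\sigma_i$ is $\mu$ if $\Omega(q_i)$ is odd and $\nu$ otherwise. Two facts follow by simultaneous induction on $i$. First, the states whose variables occur in $T^i_q$, free or bound, are reachable from $q$, and the free ones have index above $i$. Second, in any subformula of $\xi_i$ or $T^i_q$ that begins with a binder for $x_{q_l}$, the states that occur are reachable from $q_l$, and the free ones have index above $l$.

Hence the binders of a chain belong to one strongly connected component, and their priorities do not increase along the chain. All the formulas above are therefore in $\Lv_d$, and in $\Pi_2$ if the priorities are $1$ and $2$.

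Beki\'c's lemma~\cite{Bek} states that a simultaneous least prefixed point, or greatest postfixed point, of monotone maps is obtained by eliminating one variable at a time. It holds in any partial order in which the fixed points used in the elimination exist. By induction on $j$, it follows that $V^{(j)}(q)$ exists and is the value of $T^i_q$ under $V$, where $i$ is the number of states of priority at most $j$. This gives monotonicity. Finally, for $q\in Q'$ the formula $T^N_q$ is the one obtained from the subsystem.
\end{proof}

A first application is that deep cut formulas are of no use without deep inductions.

\begin{proposition}\label{p-cuts}
Suppose that $\alpha\in\Lv_d$ has a proof in which the conclusion of every induction inference consists of formulas in $\Lv_d$. Then $\alpha$ has an $\Lv_d$-proof.
\end{proposition}
\begin{proof}
Write $\beta\triangleright\beta'$ if $\beta'$ is an argument of the main connective or modality of $\beta$, or the unfolding of the fixed point formula $\beta$. Let $\Gamma$ be the closure of the formulas of the proof under $\triangleright$ and negation; it is finite. Fix a valuation $\rho$ in $A$. We extend $\val\cdot\rho$ from $\Gamma\cap\Lv_d$ to a map on $\Gamma$ that commutes with connectives, modalities and negation and is invariant under unfolding.

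Suppose the map is defined on a proper subset closed under $\triangleright$ and negation. Take a terminal strongly connected component $C$ of the remaining formulas. Then $C^\bot$ is also one. It differs from $C$, because a component has a unique formula of least complexity~\cite[Section~2.1]{ALM} and no formula is its own negation. Read the requirements on $C$ as a system with all priorities $1$. Assign its solution to $C$ and the complementary values to $C^\bot$.

Every inference of the proof is sound for the resulting map, since the induction inferences lie within $\Lv_d$. So $\val\alpha\rho=1$. As $A$ and $\rho$ were arbitrary, Lemma~\ref{l-alg} applies.
\end{proof}

\subsection{Infinite descent}

Fix a system of depth at most $d$ with solution $S$. A \emph{list graph} is a finite directed graph in which each vertex $\tau$ carries a list of states $q_1(\tau),\dots,q_{r(\tau)}(\tau)$, a number $\ell(\tau)\le r(\tau)$, and an element $b_\tau\le\bigwedge_i S(q_i(\tau))$. Informally, the first $\ell(\tau)$ entries continue threads from the preceding vertex and the others start afresh. An infinite sequence of vertices is \emph{rejecting} if there is an $i$ such that, from some point on, $\ell(\tau)\ge i$ and the priorities $\Omega(q_i(\tau))$ form an odd sequence.

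An \emph{approximation} is a sequence $V=(V_1,V_2,\dots)$ in $A^Q$ with $V_i\le S$ for all $i$. Put
\[
V[\tau]=b_\tau\wedge\bigwedge_{i\le\ell(\tau)}V_i(q_i(\tau)),\qquad
V\langle\tau\rangle=b_\tau\wedge\bigwedge_{i\le r(\tau)}\Delta_{q_i(\tau)}(V_i).
\]
The graph is \emph{locally sound} if, for every approximation $V$ and vertex $\tau$, we have $V\langle\tau\rangle=0$ whenever $V[\tau']=0$ for all successors $\tau'$ of $\tau$.

\begin{lemma}[Descent]\label{l-descent}
If a list graph is locally sound and all its infinite paths are rejecting, then $b_\tau=0$ for every vertex $\tau$.
\end{lemma}
\begin{proof}
Call a pair $(V,H)$ of an approximation and a non-empty set of vertices \emph{critical} if
\begin{enumerate}
\item $V[\tau]\ne0$ for all $\tau\in H$, and $V[\tau']=0$ for each successor $\tau'\notin H$ of a vertex in $H$;
\item for each $i$, either $V_i=S$, or else for all $\tau\in H$ we have $i\le\ell(\tau)$ and $V_i$ is $\Omega(q_i(\tau))$-solved.
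\end{enumerate}
If the lemma fails, then $(S,S,\dots)$ and $\{\tau\mid b_\tau\neq0\}$ form a critical pair. Choose a critical pair with $H$ as small as possible.

Condition 2 gives $V[\tau]=V\langle\tau\rangle$ for $\tau\in H$. By local soundness, each vertex of $H$ therefore has a successor in $H$. A terminal strongly connected component of $H$ is again critical with $V$, so $H$ is strongly connected. Take a path in $H$ that visits each vertex of $H$ infinitely often. Since it is rejecting, there is an $i$ such that $i\le\ell(\tau)$ for all $\tau\in H$ and $j=\max_{\tau\in H}\Omega(q_i(\tau))$ is odd. By condition 2, $V_i$ is $j$-solved.

For $\tau\in H$ and $q\in Q_j$ define
\[
c_\tau=b_\tau\wedge\bigwedge_{i'\le r(\tau),\ i'\ne i}\Delta_{q_{i'}(\tau)}(V_{i'}),\qquad
a(q)=V_i(q)\wedge\bigwedge\{\lnot c_\tau\mid\tau\in H,\ q_i(\tau)=q\}.
\]
Obtain $V'$ from $V$ by replacing $V_i$ with $V_i'=V_i[Q_j:=a]^{(j-1)}$. Then $V'_i\le V_i$ and $V_i'$ is $(j-1)$-solved. For $\tau\in H$ we have
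\[
V'[\tau]=c_\tau\wedge V_i'(q_i(\tau)),\qquad V'\langle\tau\rangle=c_\tau\wedge\Delta_{q_i(\tau)}(V_i').
\]
By the choice of $a$, the set $H'=\{\tau\in H\mid V'[\tau]\ne0\}$ contains no vertex with $\Omega(q_i(\tau))=j$. If $H'$ were non-empty, $(V',H')$ would be a smaller critical pair. Hence $V'[\tau']=0$ for every successor $\tau'$ of a vertex in $H$, and local soundness gives $V'\langle\tau\rangle=0$ for all $\tau\in H$.

Together with $\Delta_q(V'_i)\le\Delta_q(V_i)=V_i(q)$, this shows $\Delta_q(V_i')\le a(q)$ for all $q\in Q_j$. So $a$ is a prefixed point of the map~\eqref{e-block} for $V_i$, and $V_i(q)\le a(q)$ for $q\in Q_j$. For a vertex $\tau\in H$ with $\Omega(q_i(\tau))=j$ we obtain $V[\tau]=c_\tau\wedge V_i(q_i(\tau))=0$, a contradiction.
\end{proof}

\section{Disjunctive Automata}\label{s-aut}

For finite $B\subseteq A$ let $\nabla B=\bigwedge_{b\in B}\Di b\wedge\Box\bigvee B$. An \emph{automaton} $\EE$ is a finite set $E$ of states, each with a priority and a finite set of \emph{moves}. A move $m$ has a \emph{guard} $g_m\in A$ and a set of \emph{targets} $U_m\subseteq E$. We identify $\EE$ with the system
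\[
\Delta_e(V)=\bigvee_{m\text{ a move of }e}\bigl(g_m\wedge\nabla\{V(u)\mid u\in U_m\}\bigr).
\]
If this system has depth at most $d$, we call $\EE$ a \emph{$d$-automaton} and write $\val e$ for its solution at $e$. Disjoint unions of $d$-automata are $d$-automata, as is the result of adding a state that is not a target. By Lemma~\ref{l-systems}, these operations preserve the values of the old states.

\begin{definition}[Forcing]
Given a $d$-automaton $\EE$, a formula $\alpha$ and a valuation $\rho$ in $A$, the \emph{forcing game} has positions $(e,v)$ and $(m,v)$, where $e$ is a state, $m$ a move and $v$ a node of $\alpha$. At $(e,v)$, Adam chooses a move $m$ of $e$ and play passes to $(m,v)$. There Eve may \emph{jump} to any position $(e',v)$ with $g_m\le\val{e'}$. If she declines, play continues as follows.
\begin{itemize}
\item At a leaf $v$ it ends, and Eve wins iff $g_m\le\val v\rho$.
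\item At a modal node with child $v'$ it passes to $(u,v')$, where $u\in U_m$ is chosen by Eve for $\Di$ and by Adam for $\Box$.
\item At any other node it passes to $(m,v')$ for a successor $v'$ of $v$, chosen by Eve for $\vee$ and by Adam for $\wedge$.
\end{itemize}
Eve wins an infinite play in two cases: it traces an infinite $\nu$-thread; or it has finitely many jumps, infinitely many modal steps, and an odd sequence of state priorities. We say that $e$ \emph{forces $\alpha$ under $\rho$} if Eve wins from $(e,\rt)$.
\end{definition}

\subsection{Running the states in parallel}

Jumps can be removed by running all true states of $\EE$ at once, in order of age. A state of the \emph{product} $\EE^\sharp$ is a pair $\tau=(t,s)$ of lists over $E$. Here $t$ has length at most $|E|$, while $s$ is repetition-free and begins with the distinct entries of $t$ in order of first occurrence. Write $s=(q_1(\tau),\dots,q_r(\tau))$. Let $\ell(\tau)$ be the length of the longest repetition-free prefix of $t$, and put
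\[
b_\tau=\bigwedge_{e\in s}\val e\wedge\bigwedge_{e\notin s}\lnot\val e .
\]
We write $e\in\tau$ for $e\in s$. Note that $\val e=\bigvee\{b_\tau\mid e\in\tau\}$.

A move $M$ of $\tau$ consists of a move $m_i$ of $q_i(\tau)$ for each $i\le r$ and a set $U_M$ of product states, subject to two conditions. The guard $g_M=b_\tau\wedge\bigwedge_i g_{m_i}$ must be non-zero. The first components of the members of $U_M$ must form a subset of $U_{m_1}\times\dots\times U_{m_r}$ that projects onto each factor.

Product states carry the data of vertices of a list graph, so the notation $V[\tau]$, $V\langle\tau\rangle$ and the term `rejecting' apply to them.

\begin{lemma}\label{l-step}
For every approximation $V$ and product state $\tau$,
\[
V\langle\tau\rangle\le\bigvee_{M\text{ a move of }\tau}\bigl(g_M\wedge\nabla\{V[\tau']\mid\tau'\in U_M\}\bigr).
\]
\end{lemma}
\begin{proof}
We show that each ultrafilter $\mathcal U$ containing the left side contains the right. Choose moves $m_i$ of $q_i(\tau)$ with $g_{m_i}\wedge\nabla\{V_i(u)\mid u\in U_{m_i}\}\in\mathcal U$. Let $T$ be the set of product states $\tau'=(t,s)$ with $t\in\prod_iU_{m_i}$. For these put $a_{\tau'}=b_{\tau'}\wedge\bigwedge_{i\le r}V_i(t_i)$, so that $a_{\tau'}\le V[\tau']$. Since $V_i(t_i)\le\val{t_i}$, the join of the $a_{(t,s)}$ for fixed $t$ is $\bigwedge_iV_i(t_i)$. Hence $\Box\bigvee_{\tau'\in T}a_{\tau'}\in\mathcal U$.

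Let $U_M=\{\tau'\in T\mid\Di a_{\tau'}\in\mathcal U\}$. Then $\nabla\{a_{\tau'}\mid\tau'\in U_M\}\in\mathcal U$. For each $u\in U_{m_i}$, the ultrafilter contains
\[
\Di\Bigl(V_i(u)\wedge\bigwedge_{i'\ne i}\ \bigvee_{u'\in U_{m_{i'}}}V_{i'}(u')\Bigr),
\]
so some $(t,s)\in U_M$ has $t_i=u$. Thus the $m_i$ and $U_M$ form a move with $g_M\in\mathcal U$.
\end{proof}

The \emph{product game} is played like the forcing game, but on $\EE^\sharp$ and without jumps. Eve wins an infinite play if it traces a $\nu$-thread or passes through an infinite rejecting sequence of states. This is a Rabin condition. Indeed, a sequence is rejecting iff for some $i$ and odd $j$ it has infinitely many states with $\ell\ge i$ and $\Omega(q_i)=j$, and finitely many with $\ell<i$ or $\Omega(q_i)>j$.

\begin{lemma}\label{l-transfer}
If $e$ forces $\alpha$ under $\rho$ and $e\in\tau$, then Eve wins the product game from $(\tau,\rt)$.
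\end{lemma}
\begin{proof}
Eve maintains a shadow play of the forcing game that follows her winning strategy. Its current state is always an entry $q_i(\tau)$ of the current product state. When Adam chooses $M$, she lets him choose $m_i$ in the shadow play. If her strategy then jumps to $e'$, we have $0\ne g_M\le b_\tau\wedge\val{e'}$. So $e'=q_{i'}(\tau)$ for some $i'$, and she continues with $m_{i'}$. The strategy cannot jump forever at one node, as it is winning.

Choices at $\vee$ and $\wedge$ are copied, and leaves are won because $g_M\le g_{m_i}$. At $\Di$ her strategy selects some $u\in U_{m_i}$, and she selects $(t,s)\in U_M$ with $t_i=u$. At $\Box$ Adam selects $(t,s)\in U_M$, and she lets him select $t_i$. In both cases the new shadow state $t_i$ has index at most $i$ in $s$, and the index equals $i$ only if $\ell(t,s)\ge i$.

Suppose the play is infinite and does not trace a $\nu$-thread. Then the shadow play has finitely many jumps and an infinite, odd sequence of state priorities. After the last jump the index $i$ never increases, so it is eventually constant. This index shows that the sequence of product states is rejecting.
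\end{proof}

\begin{proposition}\label{p-empty}
If $e$ forces an unsatisfiable formula $\alpha$ under some $\rho$, then $\val e=0$.
\end{proposition}
\begin{proof}
Consider the game on $\EE^\sharp$ in which Builder chooses a move $M$ of the current state and Pathfinder chooses the next state from $U_M$. Pathfinder wins the rejecting plays.

Suppose Builder wins from some $\tau$ with $e\in\tau$. Take the tree of finite plays that follow his strategy and end in a state. At a point where he chooses $M$, pick an ultrafilter containing $g_M$, and make $x$ true iff $\rho(x)$ belongs to it. Eve's strategy from Lemma~\ref{l-transfer} wins the evaluation game of $\alpha$ on this model: the leaves it reaches are true, and no branch of the tree is rejecting. This contradicts the unsatisfiability of $\alpha$.

By Theorem~\ref{t-rabin}, Pathfinder has a positional strategy that wins from a region containing every such $\tau$. Make the region a list graph, with an edge from each state to Pathfinder's reply to each of its moves. All infinite paths are rejecting. The graph is locally sound by Lemma~\ref{l-step}, because $\nabla B=0$ when $0\in B$. Lemma~\ref{l-descent} gives $b_\tau=0$ whenever $e\in\tau$, and so $\val e=0$.
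\end{proof}

\subsection{The normal form}

We next associate to a formula $\psi$ and a valuation $\rho$ an automaton $\DD(\psi,\rho)$. It is a version of the disjunctive normal form of~\cite{JW}.

A \emph{letter} is a pair $(f,w)$, where $f$ selects a child of each $\vee$-node of $\psi$ and $w$ is a set of $\Di$-nodes. An \emph{$f$-path} is a thread that follows $f$ at $\vee$-nodes and does not continue past a modal node. A \emph{trace} on a finite or infinite word $(f_0,w_0)(f_1,w_1)\cdots$ is a thread from the root made of one segment for each letter. The $i$-th segment is an $f_i$-path ending in a $\Box$-node or a member of $w_i$, followed by the step to the child of that node.

Take a deterministic parity automaton that accepts the infinite words all of whose traces are $\nu$-threads, a run being accepting if its priorities are even. Write $y_0$ for its initial state and $y\cdot(f,w)$ for its transitions. By taking a product with the subset automaton, we may assume that a state $y$ determines the set $X(y)$ of last nodes of traces on the word read so far.

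The states and priorities of $\DD(\psi,\rho)$ are those of this automaton. A move of $y$ is a pair $(f,W)$, with $W$ a set of sets of $\Di$-nodes, such that
\begin{itemize}
\item every infinite $f$-path from $X(y)$ is a $\nu$-thread, and
\item every $\Di$-node on an $f$-path from $X(y)$ belongs to some $w\in W$.
\end{itemize}
Its targets are the states $y\cdot(f,w)$ for $w\in W$. Its guard is the meet of $\val v\rho$ over all leaves $v$ on $f$-paths from $X(y)$.

\begin{lemma}\label{l-index}
If $\psi\in\Lv_k$ has length at most $n$, then $\DD(\psi,\rho)$ can be chosen of depth at most $2n(k+3)$. If $\psi$ contains no $\nu$, it can be chosen of depth $1$.
\end{lemma}
\begin{proof}
A B\"uchi automaton can guess a trace that is not a $\nu$-thread, one segment at a time, storing the current node. At some point it commits to an odd $j\le k+1$. From then on it permits only nodes of priority at most $j$, in the sense of Lemma~\ref{l-prio}, and records whether the last segment contained priority $j$. This takes at most $n(1+2\lceil(k+1)/2\rceil)\le n(k+3)$ states. Apply Theorem~\ref{t-det} and complement by shifting the priorities.

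If $\psi$ contains no $\nu$, the words to be accepted are those without any trace. By K\"onig's lemma, they are recognised by the subset automaton with priority $2$ at the sink $\emptyset$ and priority $1$ elsewhere.
\end{proof}

\begin{proposition}\label{p-max}
Suppose $\DD(\psi,\rho)$ has depth at most $d$. Then $y_0$ forces $\psi$ under $\rho$. Moreover, $\val e\le\val{y_0}$ for every state $e$ of a $d$-automaton $\EE$ that forces $\psi$ under $\rho$.
\end{proposition}
\begin{proof}
For the first claim Eve never jumps. When Adam chooses $(f,W)$ she follows $f$, and at a $\Di$-node she selects $y\cdot(f,w)$ for some $w\in W$ containing that node. At a $\Box$-node she notes some $w\in W$ that yields Adam's choice. The play thus traces out a trace on the word formed by these letters, and $v\in X(y)$ at each position $(y,v)$. By the definition of moves, she wins every play with finitely many modal steps. In any other play, either the run on the word is odd or the trace is a $\nu$-thread.

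For the second claim, Lemma~\ref{l-transfer} and Theorem~\ref{t-rabin} provide a positional strategy $\sigma$ in the product game that wins from all $(\tau,\rt)$ with $e\in\tau$. For a move $M$ of $\EE^\sharp$, let $f_M$ record the choices of $\sigma$ at the positions $(M,v)$ with $v$ a $\vee$-node. For $\tau'\in U_M$, let $w_{M,\tau'}$ be the set of $\Di$-nodes $v$ such that $\sigma$ selects $\tau'$ at $(M,v)$. Consider the graph with edges
\[
(\tau,y)\longrightarrow\bigl(\tau',\,y\cdot(f_M,w_{M,\tau'})\bigr)\qquad(M\text{ a move of }\tau,\ \tau'\in U_M),
\]
restricted to the vertices reachable from the \emph{initial} vertices $(\tau,y_0)$ with $e\in\tau$. A path from an initial vertex spells a word, and each trace on that word is traced by a play that follows $\sigma$ through the same product states. This has two consequences.
\begin{enumerate}
\item At a vertex $(\tau,y)$, the strategy $\sigma$ wins from $(\tau,v)$ for all $v\in X(y)$. Hence, for each move $M$ of $\tau$, the pair $(f_M,\{w_{M,\tau'}\mid\tau'\in U_M\})$ is a move of $y$ whose guard is at least $g_M$.
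\item On any infinite path, either the product states form a rejecting sequence or the priorities of the states $y$ form an even one. To see this, extend the path backwards to an initial vertex. If the product states are not rejecting, all traces on the word are $\nu$-threads.
\end{enumerate}

We make this a list graph over the disjoint union of $\EE$ and the dual of $\DD(\psi,\rho)$. The vertex $(\tau,y)$ carries the list $(y,q_1(\tau),\dots,q_r(\tau))$, the number $\ell(\tau)+1$ and the element $b_\tau\wedge\lnot\val y$. By 2, all infinite paths are rejecting.

For local soundness, write an approximation as $(V_0,V)$, where $V_0$ belongs to the first entry. Suppose $V_0(y')\wedge V[\tau']=0$ for all successors $(\tau',y')$ of $(\tau,y)$. By Lemma~\ref{l-step} and 1,
\[
V\langle\tau\rangle\le\bigvee_M\Bigl(g_M\wedge\nabla\bigl\{\lnot V_0(y\cdot(f_M,w_{M,\tau'}))\mid\tau'\in U_M\bigr\}\Bigr)\le\Delta_y(\lnot V_0).
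\]
So $V\langle\tau\rangle$ is disjoint from the dual right-hand side $\lnot\Delta_y(\lnot V_0)$, as required. Lemma~\ref{l-descent} now gives $b_\tau\le\val{y_0}$ whenever $e\in\tau$.
\end{proof}

Say that a state $e$ of a $d$-automaton \emph{represents $\gamma$ under $\rho$} if it forces $\gamma$ under $\rho$ and $\val\gamma\rho\le\val e$.

\begin{theorem}\label{t-rep}
Let $\gamma\in\Lv_d$ have length $n$ and depth $k$. If $d\ge2n(k+3)$ or $\gamma\in\Pi_2$, then $\gamma$ is represented under every valuation.
\end{theorem}
\begin{proof}
We use induction on the length of $\gamma$. The hypothesis is preserved by passing to subformulas and by replacing subformulas with fresh variables.

A state $e_\top$ of priority $2$ with two moves, of guard $1$ and targets $\emptyset$ and $\{e_\top\}$, has value $1$. A \emph{test} for $g_1,\dots,g_l\in A$ is a new state that has, for each $i$, two moves of guard $g_i$ with targets $\emptyset$ and $\{e_\top\}$. Its value is $\bigvee_ig_i$.

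\emph{Leaves, connectives and modalities.} A leaf is represented by the test for its value. Let $e_i$ represent $\gamma_i$. Then $\gamma_1\wedge\gamma_2$ is represented by the test for $\val{e_1}\wedge\val{e_2}$, and $\gamma_1\vee\gamma_2$ by the test for $\val{e_1},\val{e_2}$. In the second case Eve chooses the disjunct matching the guard, and in both she jumps to $e_i$ on entering $\gamma_i$. The formula $\Di\gamma_1$ is represented by a new state with one move, of guard $1$ and targets $\{e_1,e_\top\}$. For $\Box\gamma_1$ take two moves, of guard $1$ and targets $\emptyset$ and $\{e_1\}$.

\emph{Case $\gamma=\nu x.\varphi$.} Let $a=\val\gamma\rho$ and let $e$ represent $\varphi$ under $\rho[x:=a]$, so that $a\le\val e$. In the game for $\gamma$, Eve follows her strategy for $\varphi$. Whenever that strategy would end the play at an occurrence of $x$, the current guard is below $a$. She then proceeds to the root of $\varphi$, jumps to $e$ and starts again. A play with infinitely many restarts traces a $\nu$-thread, and any other play ends with a play won by her strategy.

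\emph{Case $\gamma=\mu x.\varphi$.} Let $\theta_1,\dots,\theta_l$ be the maximal occurrences of proper subformulas that contain no variable bound outside the occurrence. Replace them by fresh variables $z_i$ to obtain $\psi=\mu x.\varphi'$, and let $\rho'$ extend $\rho$ by $\rho'(z_i)=\val{\theta_i}\rho$. Every binder of $\psi$ is reached from the root by a chain. So if $\gamma\in\Pi_2$, then $\psi$ contains no $\nu$. Under either hypothesis, Lemma~\ref{l-index} makes $\DD(\psi,\rho')$ a $d$-automaton.

Put $a=\val{y_0}$ and let $e$ represent $\varphi'$ under $\rho'[x:=a]$. In the disjoint union of the two automata, $e$ forces $\psi$ under $\rho'$. Indeed, Eve follows her strategy for $\varphi'$, and if it would end the play at $x$, she proceeds to the root of $\psi$ and jumps to $y_0$. Proposition~\ref{p-max} gives
\[
\val{\varphi'}\rho'[x:=a]\le\val e\le a .
\]
Hence $\val\gamma\rho=\val\psi\rho'\le\val{y_0}$.

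Finally, add automata with states $e_i$ representing $\theta_i$ under $\rho$. Then $y_0$ forces $\gamma$ under $\rho$: Eve follows her strategy for $\psi$ and jumps to $e_i$ if that strategy would end the play at $z_i$.
\end{proof}

\section{From Proofs to Interpolants}\label{s-sep}

Let $R$ and $P$ be disjoint finite sets of variables, and let $\alpha$ and $\beta$ have their free variables in $R\cup P$. The two formulas are \emph{incompatible} if $\alpha\wedge\beta[P'/P]$ is unsatisfiable, where $P'$ is a fresh copy of $P$. An \emph{interpolant} for them is a formula $\theta$ with free variables in $R$ such that $\alpha$ implies $\theta$ and $\beta$ implies $\theta^\bot$.

Given incompatible $\alpha$ and $\beta$, take fresh variables $x$, $g$ and $h_{p,s}$ for $p\in P$ and $s\in\{0,1\}$. Put
\[
X=\lnot g\wedge x,\qquad Y=\Di(g\wedge x).
\]
Obtain $\alpha^s$ and $\beta^s$ from $\alpha$ and $\beta$ in two steps. First replace the modalities $\Di(\cdot)$ and $\Box(\cdot)$ by $\Di(g\wedge\cdot)$ and $\Box(\lnot g\vee\cdot)$. Then, for $p\in P$, replace the literals $p$ and $\lnot p$ by
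\[
p^+_s=\Di(h_{p,s}\wedge\Di X)\qquad\text{and}\qquad p^-_s=\Box(\lnot h_{p,s}\vee\Box Y)
\]
respectively. The results are positive in $x$. Define
\[
\chi=\bigl(\lnot g\wedge\Box(\alpha^0\vee\alpha^1)\bigr)\vee\bigl(g\wedge(\beta^0\vee\beta^1)\bigr),\qquad
\gamma_{\alpha,\beta}=(X\wedge Y)[\mu x.\chi/x].
\]

\begin{lemma}\label{l-unsat}
The formula $\gamma_{\alpha,\beta}$ is unsatisfiable, and its length is linear in the lengths of $\alpha$ and $\beta$. If $\alpha,\beta\in\Sigma_k$, then $\gamma_{\alpha,\beta}\in\Sigma_k$.
\end{lemma}
\begin{proof}
The claim about length is clear. Every chain is $\mu x$ alone, a chain of $\alpha$ or $\beta$, or such a chain preceded by $\mu x$, which gives the last claim.

In a Kripke model, call a set $Z$ \emph{good} if $X\wedge Y$ holds nowhere when $x$ denotes $Z$. The empty set is good, and so is the union of a chain of good sets. It therefore suffices to show that $\chi(Z)$ is good whenever $Z$ is.

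If $\chi(Z)$ is not good, some $g$-point satisfies $\alpha^s\wedge\beta^{s'}$ for some $s,s'$ with $x$ denoting $Z$. Since $Z$ is good, $p^-_s$ is false wherever $p_s^+$ is true. So, in the submodel of $g$-points, this point satisfies $\alpha$ when each $p\in P$ is read as $p^+_s$. Likewise it satisfies $\beta$ when each $p$ is read as $p^+_{s'}$. This contradicts incompatibility.
\end{proof}

\begin{theorem}\label{t-sep}
If $F$ is a fragment and $\gamma_{\alpha,\beta}^\bot$ has an $F$-proof, then $F$ contains an interpolant for $\alpha$ and $\beta$.
\end{theorem}

The next two subsections prove the theorem. Assuming that $F$ contains no interpolant, we build an $F$-algebra in which $\gamma_{\alpha,\beta}$ has a non-zero value. The algebra consists of subsets of a frame with infinitely many levels. In each level there is a point that has to satisfy $X$ and a point that has to satisfy $Y$, but each set in the algebra distinguishes these points in only finitely many levels. The difficulty lies in showing that least prefixed points exist among such sets.

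\subsection{Construction}

Enumerate the formulas of $F$ with free variables in $R$ as $\theta_1,\theta_2,\dots$. For each $j\ge1$ there are pointed models $M^0_j\models\alpha$ and $M^1_j\models\beta$ that agree on $\theta_1,\dots,\theta_j$. Otherwise the disjunction of those Boolean types over $\theta_1,\dots,\theta_j$ that are consistent with $\alpha$ would be an interpolant. By passing to a diagonal subsequence we may assume:
\begin{equation}\label{e-conv}
\text{for each $l$, the truth value of $\theta_l$ in $M^i_j$ is the same for both $i$ and all large $j$.}
\end{equation}

We define a frame $W$. Level $0$ is a single point $u^0_0$ without successors. Level $j\ge1$ contains the following points for each $i\in\{0,1\}$.
\begin{itemize}
\item Two \emph{copies} $M^{i,0}_j$ and $M^{i,1}_j$ of $M^i_j$, with their own edges.
\item A \emph{gate} $u^i_j$, whose successors are the distinguished points of the two copies.
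\item For each point $w$ of $M^{i,s}_j$, each $p\in P$ and each $s'\in\{0,1\}$, a further successor of $w$, called a \emph{port} with \emph{marker} $h_{p,s'}$.
\end{itemize}
A port with $s'=s$ is \emph{low}. Its only successor is $u^0_{j-1}$ if $p$ is true at $w$ in $M^i_j$, and $u^1_{j-1}$ otherwise; edges to the non-existent point $u^1_0$ are omitted. A port with $s'\ne s$ is \emph{high} and has no successor. Thus the two copies differ in which of their ports are low.

A set $S\subseteq W$ is \emph{admissible} if there is a formula $\theta_l$ such that, in the union of all sufficiently high levels,
\begin{itemize}
\item $S$ meets each copy of each $M^i_j$ in the set that $\theta_l$ defines in $M^i_j$;
\item $S$ contains all gates or none;
\item for each marker, $S$ contains all ports with that marker or none.
\end{itemize}
An admissible set is \emph{large} if it contains almost all gates, that is, all but finitely many. The admissible sets form a Boolean algebra $A$, in which the large sets form an ultrafilter.

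Let $\Di S$ consist of the points with a successor in $S$, together with all high ports if $S$ is large. This set is admissible. In high levels it is defined on the copies by $\Di\theta_l$ or by $\top$, it is constant on gates by~\eqref{e-conv}, and it contains a port iff $S$ is large. The operation preserves finite unions, so $A$ is a modal algebra.

\subsection{Existence of fixed points}

An \emph{entry} of a formula $\psi$ is a child of a modal node, and a \emph{label} is a set of entries. Let $\rho$ be a valuation by arbitrary subsets of $W$ and let $c$ be a label. The game $\G(\psi,\rho,c)$ is the evaluation game on $W$ with one change: at a high port, a modal node ends the play, and Eve wins iff its child is in $c$. Let $\val\psi^c\rho$ be the Kripke value of $\psi$ with the same change. The \emph{label of a point} $w$ in a game is the set of entries $v$ such that Eve wins from $(w,v)$.

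The change can be expressed by adding to each modal subformula a disjunct or conjunct that tests for high ports. Theorem~\ref{t-eval} therefore applies to these games, and to the level games below. In particular, we have the following principle.
\begin{quote}
(U) The game for $\mu x.\varphi$ has the same winners, at the nodes of $\varphi$, as the game for $\varphi$ in which $x$ denotes the set of points where Eve wins the former game from the root.
\end{quote}

For $j\ge2$ and labels $a^0,a^1,c$, the \emph{level game} $\G_j(a^0,a^1;c)$ is the part of $\G(\psi,\rho,c)$ within level $j$, with one further change. At a low port pointing to $u^i_{j-1}$, a modal node ends the play, and Eve wins iff its child is in $a^i$. Her winning region is monotone in $a^0$, $a^1$ and $c$. No play returns to a level that it has left. So if $a^0$ and $a^1$ are the labels of the gates of level $j-1$ in $\G(\psi,\rho,c)$, the two games have the same winners in level $j$.

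\begin{lemma}\label{l-local}
Let $\psi\in F$ and let $\rho$ take admissible values.
\begin{enumerate}
\item There is a monotone function $D$ on pairs of labels, with $D(a,c)=D(c,a)$, such that for all large $j$ both gates have label $D(a,c)$ in $\G_j(a,a;c)$.
\item For each label $a$, let $Z_a$ be the set of points $w$ in levels $j\ge2$ such that Eve wins $\G_j(a,a;a)$ from $(w,\rt)$. Then $Z_a$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider levels so high that the values of the free variables of $\psi$ have the form required for admissibility. In $\G_j(a,a;c)$, say that low ports have \emph{input} $a$ and high ports have input $c$. The winners at a port depend only on its marker and its input.

Consider a copy of $M^i_j$ in which the ports marked $h_{p,s}$ have input $a_s$, for $s=0,1$. Every point of the copy has one port with each marker. So a $\Di$-node whose child lies in the label of one of these ports is won by Eve throughout the copy. A $\Box$-node whose child is missing from the label of one of them is lost by her throughout the copy. At all other modal nodes, the player who moves to a port loses.

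For a node $v$, define $\psi_v$ from the root downwards as the subformula at $v$ with $\psi_b$ substituted for each variable bound by a binder $b$ above $v$. Each node of $\psi_v$ is a copy of a node of $\psi$. Replace the copies of the two kinds of modal nodes just described by $\top$ and $\bot$ respectively. Then substitute for each free variable the formula $\theta_l$ that defines its value on the copies. The result belongs to $F$, has its free variables in $R$, and depends only on $v$, $a_0$ and $a_1$. It defines in $M^i_j$ the set of points $w$ such that Eve wins from $(w,v)$.

By~\eqref{e-conv}, for large $j$ the distinguished point of the copy has a label $C(a_0,a_1)$ that is independent of $i$ and $j$. The two successors of either gate therefore have the labels $C(a,c)$ and $C(c,a)$. The winners at a gate depend only on the valuation there, which is constant, and on the \emph{set} of labels of its successors. This proves 1. If $a=c$, the same formula serves for both copies, and the winners at a port depend only on its marker. This proves 2.
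\end{proof}

When the nodes of $\psi$ have values in $A$ under $\rho$, let $c(\psi,\rho)$ be the set of entries whose value is large.

\begin{proposition}\label{p-falg}
$A$ is an $F$-algebra. Moreover, for $\psi\in F$ and any valuation $\rho$ in $A$, the value of a node $v$ is the set of points $w$ such that Eve wins $\G(\psi,\rho,c(\psi,\rho))$ from $(w,v)$.
\end{proposition}
\begin{proof}
We prove by induction on the length of $\psi$, for all $\rho$, that the values exist and are as described. Leaves and connectives are immediate, and modalities follow from the definition of $\Di$ on $A$. A $\nu$-formula is handled by applying the $\mu$-case to its negation. So let $\psi=\mu x.\varphi$, and note that $\psi$ and $\varphi$ have the same entries.

For admissible $S$ put $f(S)=\val\varphi\rho[x:=S]$ and $c(S)=c(\varphi,\rho[x:=S])$. For arbitrary $S\subseteq W$ and a label $a$, put $f^a(S)=\val\varphi^a\rho[x:=S]$, and let $\Lambda(S,a)$ assign to each point its label in $\G(\varphi,\rho[x:=S],a)$. All of these are monotone in their arguments. For admissible $S$, the induction hypothesis gives
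\begin{equation}\label{e-ih}
f(S)=f^{c(S)}(S),\quad\text{and almost all gates have label $c(S)$ in $\Lambda(S,c(S))$.}
\end{equation}

\emph{The candidate.} The prefixed points of $f$ in $A$ include $W$ and are closed under finite intersections, and there are finitely many labels. So there is a prefixed point $S_*\in A$ such that $c:=c(S_*)$ is contained in $c(S)$ for every prefixed point $S\in A$. Let $Z=\val\psi^c\rho$, the least fixed point of $f^c$ among all subsets of $W$. Each prefixed point $S\in A$ satisfies $f^c(S)\subseteq f(S)\subseteq S$, and so contains $Z$.

It suffices to show that $Z$ is admissible. For then $Z\subseteq S_*$ gives $c(Z)\subseteq c$, whence $f(Z)\subseteq f^c(Z)=Z$. So $Z$ is the least prefixed point of $f$ in $A$, and $c(\psi,\rho)=c(Z)=c$. The description of the values follows from (U) and the induction hypothesis.

\emph{The labels in the limit.} By (U), $\Lambda(Z,c)$ gives the labels in $\G(\psi,\rho,c)$. Let $b$ be the set of entries that belong to the labels of almost all gates in $\Lambda(Z,c)$. By~\eqref{e-ih} and $Z\subseteq S_*$, almost all of these labels are contained in $c$. Fix $J\ge2$ such that, from level $J$ on, the labels of the gates lie between $b$ and $c$ and Lemma~\ref{l-local}(1) applies to $\psi$ and $\rho$.

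By monotonicity of the level games, in each level above $J$ the set $Z$ contains the points of $Z_b$, and the label of each gate contains $D(b,c)$. Hence $D(b,c)\subseteq b$, and the symmetry of $D$ yields
\begin{equation}\label{e-sym}
D(b,b)\subseteq D(c,b)=D(b,c)\subseteq b.
\end{equation}

\emph{A second prefixed point.} Let $Z'$ agree with $\val\psi^b\rho$ in the levels up to $J+1$ and with $Z_b$ in the higher levels. Then $Z'$ is admissible by Lemma~\ref{l-local}(2), and $Z'\subseteq Z\subseteq S_*$. So $c(Z')\subseteq c$, and $\Lambda(Z',c(Z'))$ is pointwise contained in $\Lambda(Z,c)$. By~\eqref{e-ih} and the definition of $b$, it follows that $c(Z')\subseteq b$.

We claim that $f^b(Z')\subseteq Z'$. The union of the levels up to $J+1$ is closed under successors. By (U), in these levels $f^b(Z')$ agrees with $Z'$, and $\Lambda(Z',b)$ gives the labels in $\G(\psi,\rho,b)$. In that game the gates of level $J$ have labels contained in $c$. So the gates of level $J+1$ have labels contained in $D(c,b)$, and hence in $b$ by~\eqref{e-sym}.

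Now let $j>J+1$, and suppose that the gates of level $j-1$ have labels contained in $b$ in $\Lambda(Z',b)$. In level $j$ the variable $x$ denotes $Z_b$. By monotonicity and (U), Eve wins from a position in this level only if she wins from it in the game $\G_j(b,b;b)$ for $\psi$. Therefore $f^b(Z')$ is contained in $Z_b$ in level $j$, and the gates of level $j$ have labels contained in $D(b,b)\subseteq b$. The claim follows by induction on $j$.

We conclude that $f(Z')=f^{c(Z')}(Z')\subseteq f^b(Z')\subseteq Z'$. By the choice of $c$ we have $c\subseteq c(Z')\subseteq b$, and so $b=c$. Thus, from level $J$ on, all gates have label $c$ in $\G(\psi,\rho,c)$. It follows that $Z$ agrees with $Z_c$ above level $J$, and is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sep}]
Suppose that $\gamma_{\alpha,\beta}^\bot$ has an $F$-proof, so that $\gamma_{\alpha,\beta}\in F$, and that $F$ contains no interpolant. In the $F$-algebra $A$, let $g$ denote the points of the copies and each marker its ports. Let each variable in $R$ denote the points of the copies at which it is true in the original models. Let $x$ denote the value $Z$ of $\mu x.\chi$, so that $Z$ is also the value of $\chi$.

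We show by induction on $j$ that $u^0_j$ lies in the value of $X$ and, for $j\ge1$, that $u^1_j$ lies in the value of $Y$. The point $u^0_0$ satisfies $\lnot g$ and every $\Box$-formula, so it belongs to $Z$.

Let $j\ge1$. By the induction hypothesis, a point of $M^{i,s}_j$ satisfies $p_s^+$ if $p$ is true there in $M^i_j$, and satisfies $p^-_s$ otherwise. By Proposition~\ref{p-falg}, values in $A$ are decided by the modified evaluation game. In the games for $\alpha^s$ and $\beta^s$, a player who leaves the copy at a relativised modality loses. So Eve's winning strategies in $M^0_j$ and $M_j^1$ show that the distinguished point of $M_j^{0,s}$ satisfies $\alpha^s$ and that of $M^{1,s}_j$ satisfies $\beta^s$, for both $s$. Hence $u^0_j$ and the successors of $u^1_j$ belong to $Z$, which completes the induction.

The values of $X$ and $Y$ are admissible and each contains infinitely many gates. Both are therefore large, and so is the value of $\gamma_{\alpha,\beta}$. This contradicts Lemma~\ref{l-alg}.
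\end{proof}

\subsection{Formulas with deep interpolants}

To apply Theorem~\ref{t-sep}, we let $\alpha$ and $\beta$ say that $P$ marks a winning strategy in a parity game, for Eve and for Adam respectively. Spreading each priority over $m$ consecutive points allows formulas of depth $2r$ to check $2rm$ priorities.

\begin{proposition}\label{p-hard}
For all $r,m\ge1$ there are incompatible $\alpha,\beta\in\Sigma_{2r}$ of length $O(r+m)$ all of whose interpolants have depth at least $2rm$.
\end{proposition}
\begin{proof}
Let $P=\{p\}$ and $R=\{o,l_1,\dots,l_{2r+1}\}$. The \emph{colour} of a point is the largest $j$ such that $l_j$ holds there, or $0$ if there is none. For an infinite path $w_0w_1\cdots$ and $0\le t<m$, let $\kappa_t$ be the largest colour that occurs infinitely often among $w_t,w_{t+m},w_{t+2m},\dots$. For $\varepsilon\in\{0,1\}$, the path has \emph{type} $\varepsilon$ if some $\kappa_t$ lies in $\{1,\dots,2r\}$ and has parity $\varepsilon$.

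\emph{The formulas.} Write $\Di_p\delta$ for $\Di(p\wedge\delta)$ and $\Box^*\delta$ for $\nu z.(\delta\wedge\Box z)$. Let $\delta_0=y_0$ and $\delta_j=(l_j\wedge y_j)\vee(\lnot l_j\wedge\delta_{j-1})$. Define
\[
\eta_\varepsilon=\sigma_{2r-\varepsilon}\,y_{2r-\varepsilon}\cdots\sigma_1y_1.\,\mu y_0.\,\Di_p^m\delta_{2r+1},
\qquad
\zeta_\varepsilon=\mu z.(\eta_\varepsilon\vee\Di_pz),
\]
where $\sigma_j$ is $\nu$ if $j$ has parity $\varepsilon$ and $\mu$ otherwise, and $y_j$ is read as $\bot$ for $j>2r-\varepsilon$. Then $\zeta_\varepsilon\in\Pi_{2r}$. By Theorem~\ref{t-eval}, it holds at $w_0$ iff some path $w_0w_1\cdots$ of type $\varepsilon$ has $p$ true from $w_1$ on. Put
\begin{align*}
\omega&=\nu z.\bigl(l_1\wedge\Box^{m-1}(\lnot l_{2r+1}\wedge\Box z)\bigr)\wedge\Box^*(\lnot l_{2r+1}\vee\Box l_1),\\
\alpha&=p\wedge\Box^*\bigl(\lnot p\vee(o\wedge\Di p)\vee(\lnot o\wedge\Box p)\bigr)\wedge\zeta_1^\bot\wedge\omega,\\
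\beta&=p\wedge\Box^*\bigl(\lnot p\vee(\lnot o\wedge\Di p)\vee(o\wedge\Box p)\bigr)\wedge\zeta_0^\bot.
\end{align*}
Both $\alpha$ and $\beta$ are $\Sigma_{2r}$-formulas of length $O(r+m)$.

\emph{Incompatibility.} From a point satisfying $\alpha\wedge\beta[p'/p]$ there is an infinite path on which $p\wedge p'$ always holds, and this path has neither type. By $\omega$ we have $\kappa_0\ge1$, so there is a largest $t$ with $\kappa_t\ge1$. If $\kappa_t=2r+1$, then $\omega$ gives $t<m-1$ and $\kappa_{t+1}\ge1$, which is impossible. So $1\le\kappa_t\le2r$ and the path has a type, a contradiction.

\emph{Coding games.} A \emph{tree game} $G$ assigns to each $u\in\{0,1\}^*$ an owner and a priority $\pi(u)\in\{1,\dots,2rm\}$. Eve wins the plays with an even sequence of priorities. The model $M(G)$ has points $(u,t)$ for $0\le t<m$. Its edges lead from $(u,t)$ to $(u,t+1)$ for $t<m-1$, and from $(u,m-1)$ to $(u0,0)$ and $(u1,0)$. At $(u,t)$, the variable $o$ holds iff Eve owns $u$, and $l_j$ holds iff $\pi(u)\ge2rt+j$.

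The root of $M(G)$ satisfies $\omega$. Consider a branch on which the largest priority occurring infinitely often is $\pi$. Exactly one $\kappa_t$ lies in $\{1,\dots,2r\}$, and it equals $\pi-2rt$. So the only type of the branch is the parity of $\pi$. Letting $p$ mark a winning strategy now expands $M(G)$ to a model of $\alpha$ if Eve wins $G$, and to a model of $\beta$ if Adam does. Every interpolant $\theta$ therefore satisfies
\begin{equation}\label{e-wins}
M(G)\models\theta\iff\text{Eve wins }G.
\end{equation}

\emph{Diagonalisation.} Suppose $\theta$ has depth less than $2rm$. Following Arnold~\cite{Arn}, we construct a game $G$ that is the evaluation game of $\theta^\bot$ on $M(G)$. The frame of $M(G)$ does not depend on $G$, and each position that is not at a leaf has one or two successors. Unravel the positions into $\{0,1\}^*$, duplicating unique successors and repeating leaf positions forever.

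Let Eve own $u$ iff its node is a $\vee$ or a $\Di$. If the parent of $u$ is a leaf position, give $u$ priority $2$ or $1$ according as that leaf is true or false at the corresponding point of $M(G)$. Otherwise give $u$ the priority of its node from Lemma~\ref{l-prio}, which is at most $2rm$. The point consulted in the first case is of the form $(u',t)$ with $|u'|<|u|$, so this defines $G$ by recursion on $|u|$. By Theorem~\ref{t-eval}, Eve wins $G$ iff $M(G)\models\theta^\bot$. This contradicts~\eqref{e-wins}.
\end{proof}

If length is no concern, the interpolant can be prescribed. The next statement is a form of the result of D'Agostino and Lenzi~\cite{DL} mentioned in the introduction.

\begin{proposition}\label{p-any}
For every formula $\theta$ there are incompatible $\alpha,\beta\in\Sigma_2$ all of whose interpolants are equivalent to $\theta$.
\end{proposition}
\begin{proof}
Take a fresh variable $p_v$ for each $\vee$-node and each $\Di$-node $v$ of $\theta$. A valuation of these variables instructs Eve as follows. At a $\vee$-node $v$, she takes the left disjunct iff $p_v$ holds. At a $\Di$-node $v$, she moves to any successor satisfying $p_v$. The instructions \emph{fail} if some play that obeys them reaches a false leaf, reaches a $\Di$-node with no marked successor, or is infinite with an odd sequence of priorities.

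We express failure by a system with states $(v,j)$, where $j$ is $*$ or an odd priority from Lemma~\ref{l-prio}. The state $(v,j)$ has priority $2$ if the node $v$ has priority $j$, and priority $1$ otherwise. Let $\bar u$ stand for $x_{(u,j)}$ if $j\ne*$, and for $\bigvee_{j'}x_{(u,j')}$ if $j=*$. If $j\neq*$ and the priority of $v$ exceeds $j$, let $\Delta_{(v,j)}=\bot$. Otherwise, with $u,u'$ the successors of $v$, let $\Delta_{(v,j)}$ be
\[
\begin{array}{ll@{\qquad}ll}
v^\bot&\text{at a leaf,}&\bar u&\text{at a binder or bound variable,}\\
\bar u\vee\bar u'&\text{at }\wedge,&(p_v\wedge\bar u)\vee(\lnot p_v\wedge\bar u')&\text{at }\vee,\\
\Di\bar u&\text{at }\Box,&\Box\lnot p_v\vee\Di(p_v\wedge\bar u)&\text{at }\Di.
\end{array}
\]
In a Kripke model, the solution at $(\rt,*)$ says that some obedient play either ends badly or, for some odd $j$, eventually stays at priorities at most $j$ and meets $j$ infinitely often. That is, it expresses failure. By Lemma~\ref{l-systems} it is defined by a $\Pi_2$-formula. Let $\alpha\in\Sigma_2$ be the negation of this formula.

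Then $\alpha$ implies $\theta$. Conversely, every tree model of $\theta$ expands to a model of $\alpha$, by marking a positional winning strategy. Construct $\beta$ in the same way from $\theta^\bot$, and let $P$ consist of all the fresh variables. The formulas $\alpha$ and $\beta$ are incompatible, and any interpolant agrees with $\theta$ on trees. By bisimulation invariance it agrees with $\theta$ everywhere.
\end{proof}

\section{Completeness}\label{s-compl}

The results of Section~\ref{s-aut} hold in every $\Lv_d$-algebra, and so they produce $\Lv_d$-proofs.

\begin{theorem}[Completeness with bounded alternation]\label{t-upper}
Every valid formula $\alpha$ of length $n$ and depth $k$ has a $\kmu$-proof of depth at most $2n(k+3)$. If $\alpha\in\Sigma_2$, it has a $\kmu$-proof of depth at most $\max\{k,1\}\le2$.
\end{theorem}
\begin{proof}
Let $d$ be the bound in question and let $\rho$ be a valuation in an $\Lv_d$-algebra. By Theorem~\ref{t-rep}, some state $e$ represents $\alpha^\bot$ under $\rho$. Since $\alpha^\bot$ is unsatisfiable, Proposition~\ref{p-empty} gives $\val{\alpha^\bot}\rho\le\val e=0$. By Lemma~\ref{l-alg}, $\alpha$ has an $\Lv_d$-proof.
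\end{proof}

Section~\ref{s-sep} supplies the matching lower bound.

\begin{theorem}[Optimality]\label{t-lower}
For all $r\ge1$ and $m\ge2$ there is a valid $\Pi_{2r}$-formula of length $O(r+m)$ all of whose $\kmu$-proofs have depth at least $2rm$. Indeed, each of its proofs contains a formula of depth at least $2rm$ in the conclusion of an induction inference.
\end{theorem}
\begin{proof}
Take $\alpha$ and $\beta$ from Proposition~\ref{p-hard}. By Lemma~\ref{l-unsat}, $\gamma_{\alpha,\beta}^\bot$ is a valid $\Pi_{2r}$-formula of length $O(r+m)$. Let $d=2rm-1$, so that $d\ge2r$. Since $\Lv_d$ contains no interpolant, Theorem~\ref{t-sep} shows that the formula has no $\Lv_d$-proof. The last claim follows from Proposition~\ref{p-cuts}.
\end{proof}

Let $d(n,k)$ be the least $d$ such that every valid formula of length at most $n$ and depth at most $k$ has a $\kmu$-proof of depth at most $d$.

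\begin{corollary}\label{c-theta}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all $2\le k\le n$,
\[
c\,nk\le d(n,k)\le 2n(k+3).
\]
In particular, the valid formulas of length at most $n$ need proofs of depth $\Theta(n^2)$ in the worst case.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{t-upper}. Let $C(r+m)$ bound the length in Theorem~\ref{t-lower}, and choose $m=\lfloor n/(2C)\rfloor$ and $r=\min\{\lfloor k/2\rfloor,m\}$. The resulting formula has length at most $n$ and depth at most $k$, and $2rm=\Omega(nk)$.
\end{proof}

The two theorems also decide the question for each level of the hierarchy.

\begin{corollary}
Let $k\ge1$ and let $\mathcal C$ be one of $\Sigma_k$, $\Pi_k$ and $\Lv_k$. If $\mathcal C\subseteq\Sigma_2$, then every valid formula in $\mathcal C$ has a proof of depth at most $k$. Otherwise there is no $d$ such that every valid formula in $\mathcal C$ has a proof of depth at most $d$.
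\end{corollary}
\begin{proof}
The first case is Theorem~\ref{t-upper}. In the second, $\Pi_2\subseteq\mathcal C$, and Theorem~\ref{t-lower} applies with $r=1$.
\end{proof}

Finally, the obstruction at $\Pi_2$ is not special to alternation depth. It applies to every fragment that lacks some of the expressive power of the logic.

\begin{theorem}\label{t-all}
For every formula $\theta$ there is a valid $\Pi_2$-formula which has an $F$-proof only if the fragment $F$ contains a formula equivalent to $\theta$.
\end{theorem}
\begin{proof}
Take $\alpha$ and $\beta$ from Proposition~\ref{p-any}, and apply Lemma~\ref{l-unsat} and Theorem~\ref{t-sep} to $\gamma_{\alpha,\beta}^\bot$.
\end{proof}

\end{document}
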